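# On Small Closed Unbounded Sets in $\mathcal P_\kappa\lambda$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be a regular uncountable cardinal. We prove in ZFC that for every $n\ge 1$, $\mathcal P_\kappa\kappa^{+n}$ has a closed unbounded subset of size at most $(\kappa^{+n})^{\aleph_1}$. The exponent cannot be lowered. If $\kappa<\lambda\le\aleph_{\omega+\omega}$, then the least size of a closed unbounded subset of $\mathcal P_\kappa\lambda$ lies between $\lambda^{\aleph_0}$ and $\lambda^{\aleph_0}+2^{\aleph_1}$, and adding a Cohen subset of $\omega_2$ does not make the ground model co-stationary in $\mathcal P_\kappa\lambda$.

## 1. Introduction

We investigate how small a closed unbounded subset of $\mathcal P_\kappa\lambda$ can be. Throughout, $\kappa$ is a regular uncountable cardinal, $\lambda>\kappa$ is a cardinal, and $\mathcal P_\kappa\lambda=\{x\subseteq\lambda:|x|<\kappa\}$. Closed unbounded (*club*) and stationary subsets of $\mathcal P_\kappa\lambda$ are understood in the sense of [8], and "almost all" refers to the club filter. By [10], for every club $C$ there is an $F:[\lambda]^{<\omega}\to\lambda$ such that $C$ contains each $x\in\mathcal P_\kappa\lambda$ that is closed under $F$ and satisfies $x\cap\kappa\in\kappa$.

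**Definition.** $c(\kappa,\lambda)$ is the least cardinality of a club subset of $\mathcal P_\kappa\lambda$.

Baumgartner and Taylor [3] proved that $c(\omega_1,\lambda)=\lambda^{\aleph_0}$. For every $\kappa$ we have $c(\kappa,\lambda)\ge\lambda^{\aleph_0}$; in fact Shioya [15] splits $\mathcal P_\kappa\lambda$ into $\lambda^{\aleph_0}$ stationary sets. Magidor's covering theorem [11] gives $c(\kappa,\kappa^{+n})=(\kappa^{+n})^{\aleph_0}$ if the core model has no $\omega_1$-Erdős cardinal. Baumgartner [2] showed that, relative to an $\omega_1$-Erdős cardinal, it is consistent that
$$c(\omega_2,\omega_3)=\aleph_3^{\aleph_1}>\aleph_3^{\aleph_0}.$$
His analysis of the cofinalities of the ordinals $\sup(x\cap\kappa^{+k})$ also gives
$$c(\kappa,\kappa^{+n})\le(\kappa^{+n})^{\aleph_n},$$
and as far as we know this has remained the best upper bound in ZFC. The problem is whether the exponent has to grow with $n$.

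The first case in which this matters is $\mathcal P_{\omega_3}\omega_5$. Let $x$ be the trace on $\omega_5$ of an elementary submodel. If the suprema of $x\cap\omega_3$ and $x\cap\omega_4$ have uncountable cofinality, then $x$ contains its limit points of cofinality $\omega$ below $\sup x$. If neither has cofinality $\omega_1$, the same holds for limit points of cofinality $\omega_1$. When $\operatorname{cf}\sup x=\omega_2$, either kind of closure lets us recover $x$ from $x\cap\omega_4$ and $\sup x$. But if the three suprema have cofinalities $\omega,\omega_1,\omega_2$, then $x$ need not have either kind of closure. One might expect that large cardinals could put $2^{\aleph_2}>\aleph_5^{\aleph_1}$ such sets into every club. They cannot:

**1.1. Theorem.** *Let $\kappa$ be a regular uncountable cardinal and let $\lambda=\kappa^{+\alpha}$, $\alpha>0$. Then $c(\kappa,\lambda)\le\lambda^{\aleph_1}$ in each of the following cases:*

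(a) *$\alpha\le\omega$;*

(b) *$\alpha\le\omega+\omega$, and $\kappa=\tau^{+3}$ for some infinite cardinal $\tau$;*

(c) *$\alpha<\omega_2$, and every singular cardinal $\mu$ with $\kappa<\mu<\lambda$ carries a good scale.*

*In particular, whenever $\kappa<\lambda\le\aleph_{\omega+\omega}$,*
$$\lambda^{\aleph_0}\le c(\kappa,\lambda)\le\lambda^{\aleph_0}+2^{\aleph_1}.$$

The problem has a counterpart for forcing. By Gitik [7], adding a real makes $\mathcal P_\kappa\lambda-V$ stationary. Dobrinen and Friedman [6] proved, from an $\omega_1$-Erdős cardinal, that a Cohen subset of $\omega_1$ can do the same to $\mathcal P_{\omega_2}\omega_3$. For a Cohen subset of a regular $\tau\ge\aleph_2$ with $\tau<\aleph_\tau$, they obtained co-stationarity of the ground model in $\mathcal P_{\tau^+}\aleph_\tau$, from $\tau$ measurable cardinals. The next theorem shows that their result for $\mathcal P_{\omega_2}\omega_3$ has no analogue for $\omega_2$.

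**1.2. Theorem.** *Let $\kappa$ and $\lambda$ be as in any of the cases of Theorem 1.1, and let $P$ be a $<\omega_2$-closed notion of forcing that preserves the regularity of $\kappa$. Then in $V^P$, almost all $x\in\mathcal P_\kappa\lambda$ belong to $V$.*

We also show that for $\kappa\ge\omega_2$, $c(\kappa,\kappa^{+n})$ is the maximum of the numbers $c(\kappa^{+k},\kappa^{+k+1})$, $k<n$.

By the consistency result of [2], $\aleph_1$ cannot be replaced by $\aleph_0$ in Theorem 1.1. By [6], some restriction on $\alpha$ is needed in Theorem 1.2. The hypothesis on scales in (c) follows from weak square, and so it can fail only in the presence of large cardinal strength. We do not know whether it can be dropped.

## 2. Preliminaries

In Section 6 we shall compare submodels that lie in a generic extension. We therefore fix an outer model $W\supseteq V$ of ZFC with the same ordinals; until Section 6 the reader may take $W=V$. Cardinals, successors and the cofinality $\operatorname{cf}$ are those of $V$. We write $\operatorname{Cf}$ for cofinality in $W$, and in a statement about $\operatorname{Cf}$, $\omega_1$ means $\omega_1^W$.

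Let $\chi$ be a sufficiently large regular cardinal, and let $\mathfrak A=\langle H(\chi),\in,\Delta\rangle$, computed in $V$, where $\Delta$ is a well ordering. A *model* is an elementary submodel $N$ of $\mathfrak A$ with $N\in W$. An ordinal $\delta>0$ is a *limit point* of a set $Y$ if $\sup(Y\cap\delta)=\delta$.

When an infinite cardinal $\mu$ is under discussion and $0<\beta<\mu^+$, we let $e_\beta$ be the $\Delta$-least function from $\mu$ onto $\beta$. We let $e_0=\emptyset$.

The first two lemmas are standard; for the first one compare [9, Lemma 3.2].

**2.1. Lemma.** *Let $N$ be a model, $\mu\in N$, and $a=N\cap\mu$. Then $N\cap\beta=e_\beta[a]$ for every $\beta\in N\cap\mu^+$. Consequently:*

(i) *if $B$ is a cofinal subset of $N\cap\mu^+$, then $N\cap\mu^+=\bigcup_{\beta\in B}e_\beta[a]$;*

(ii) *if $N'$ is a model with $\mu\in N'$ and $N'\cap\mu=a$, and $\delta\le\mu^+$ is a limit point of $N\cap N'$, then $N\cap\delta=N'\cap\delta$.*

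*Proof.* We have $e_\beta\in N$. Hence $e_\beta[a]\subseteq N$, and the least preimage of each $\xi\in N\cap\beta$ is in $a$. Both consequences follow by taking unions. $\square$

If $\delta$ is a limit point of $N$, we call $\min(N\cap\chi-\delta)$, when it exists, the *next element* of $N$ at $\delta$. It may be equal to $\delta$.

**2.2. Lemma.** *Let $\delta$ be a limit point of a model $N$, let $\beta$ be the next element of $N$ at $\delta$, and let $\nu=\operatorname{cf}\beta$. Then $\beta$ is a limit ordinal. Let $h:\nu\to\beta$ be the $\Delta$-least increasing continuous cofinal function. Then $h[N\cap\nu]$ is a cofinal subset of $N\cap\delta$, so that*
$$\operatorname{Cf}\delta=\operatorname{Cf}\sup(N\cap\nu).$$
*If $\delta<\beta$, then $\delta$ is in the range of $h$.*

*Proof.* The set $N\cap\beta=N\cap\delta$ has no largest element, so $\beta$ is a limit ordinal. We have $h\in N$, and for each $\xi\in N\cap\beta$ the least $i$ with $h(i)>\xi$ is in $N$. Thus $h[N\cap\nu]$ is cofinal in $\delta$. If $\delta<\beta$, then $\sup(N\cap\nu)<\nu$, and $h(\sup(N\cap\nu))=\delta$ by continuity. $\square$

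At singular cardinals we use Shelah's scales [13]. Let $\mu$ be singular and $\rho=\operatorname{cf}\mu$. A *scale* on $\mu$ consists of an increasing sequence $\langle\mu_i:i<\rho\rangle$ of regular cardinals with limit $\mu$, and a sequence $\langle f_\xi:\xi<\mu^+\rangle$ that is increasing and cofinal in $\prod_{i<\rho}\mu_i$ under the ordering $<^*$ of eventual domination.

**2.3. Definition.** An ordinal $\beta<\mu^+$ with $\operatorname{cf}\beta>\rho$ is *good* for the scale if there are a cofinal $A\subseteq\beta$ and $i_0<\rho$ such that $\langle f_\xi(i):\xi\in A\rangle$ is strictly increasing for each $i\ge i_0$.

Let $\sigma$ be regular, $\rho<\sigma<\mu$. We say that $\mu$ is *$\sigma$-good* if there are a scale on $\mu$ and a club $E\subseteq\mu^+$ such that every $\beta\in E$ with $\operatorname{cf}\beta\ge\sigma$ is good. Thus $\mu$ carries a *good scale* just in case it is $\rho^+$-good, and then it is $\sigma$-good for every such $\sigma$.

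**2.4. Theorem** (Shelah).

(i) *If $\kappa=\tau^{+3}$ for an infinite cardinal $\tau$, then $\kappa^{+\omega}$ is $\kappa^+$-good. In particular, $\aleph_\omega$ is $\omega_4$-good.*

(ii) *If $\mu$ is singular and $\square^*_\mu$ holds, then $\mu$ carries a good scale.*

For (i) see [1, Section 2.1]; the general form is recorded in [12, Fact 3.3(i)(a)]. For (ii) see [4]. Case (a) of Theorem 1.1 uses neither statement.

## 3. Successors of regular cardinals

In this section $\mu$ is a regular uncountable cardinal and $N$ is a model with $\mu\in N$. We put
$$a=N\cap\mu,\qquad \eta=\sup a,\qquad \gamma=\sup(N\cap\mu^+).$$
We do not assume that $a$ is an ordinal, or that it is bounded in $\mu$.

The plan is to enlarge $N\cap\mu^+$ to a set $X$ by filling in the gaps of $a$. The cardinals below $\mu$ have no effect on the closure properties of $X$. We then show that $N\cap\mu^+$ can be recovered from $X$ and $a$.

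We use the coherence of the sets $e_\beta[\varepsilon]$, which also underlies Shelah's construction of partial squares [14]. If $\xi<\beta<\mu^+$, then the set of all $\varepsilon<\mu$ with $e_\xi[\varepsilon]=e_\beta[\varepsilon]\cap\xi$ is a club in $\mu$. Taking a diagonal intersection, we see that
$$D_\beta=\{\varepsilon<\mu:\ e_\xi[\varepsilon]=e_\beta[\varepsilon]\cap\xi\ \text{ for all }\xi\in e_\beta[\varepsilon]\}$$
is a club in $\mu$. If $\beta\in N$ then $D_\beta\in N$, and so $a\cap D_\beta$ is cofinal in $\eta$. By taking unions we get
$$e_\xi[\eta]=e_\beta[\eta]\cap\xi\qquad\text{whenever }\beta\in N\cap\mu^+\text{ and }\xi\in e_\beta[\eta].\tag{3.1}$$

**3.2. Definition.** $X=X(N,\mu)=\bigcup\{e_\beta[\eta]:\beta\in N\cap\mu^+\}$.

By Lemma 2.1, $N\cap\mu^+\subseteq X\subseteq\gamma$.

**3.3. Lemma.**

(i) *$X\cap\xi=e_\xi[\eta]$ for every $\xi\in X$.*

(ii) *If $Z\in N$, $Z\subseteq\mu^+$ and $|Z|<\mu$, then $Z\subseteq X$.*

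(iii) *If $\delta<\gamma$ is a limit point of $N$ and $\operatorname{Cf}\delta\ne\operatorname{Cf}\eta$, then $\delta\in X$.*

*Proof.* (i) Let $\beta<\beta'$ be in $N\cap\mu^+$. Then $\beta\in e_{\beta'}[a]$, and so $e_\beta[\eta]=e_{\beta'}[\eta]\cap\beta$ by (3.1). Hence $X\cap\beta=e_\beta[\eta]$ for all $\beta\in N\cap\mu^+$. Given $\xi\in X$, take such a $\beta$ above $\xi$. Then $\xi\in e_\beta[\eta]$, and (3.1) gives $e_\xi[\eta]=e_\beta[\eta]\cap\xi=X\cap\xi$.

(ii) As $\mu$ is regular, there are $\beta<\mu^+$ and $\varepsilon<\mu$ with $Z\subseteq e_\beta[\varepsilon]$. By elementarity we find them in $N$, and then $\varepsilon<\eta$.

(iii) Let $\beta<\mu^+$ be the next element of $N$ at $\delta$. If $\beta=\delta$ we are done. Otherwise let $\nu$ and $h$ be as in Lemma 2.2. If $\nu$ were $\mu$, we would have $\operatorname{Cf}\delta=\operatorname{Cf}\eta$. Hence $\nu<\mu$, and by (ii) the range of $h$ is included in $X$. This range contains $\delta$. $\square$

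For $\xi<\mu^+$, let $g_\xi:\mu\to\mu$ be the canonical function
$$g_\xi(\varepsilon)=\text{the order type of }e_\xi[\varepsilon].$$
These functions tell us which elements of $X$ belong to $N$.

**3.4. Lemma.** $N\cap\mu^+=\{\xi\in X: g_\xi[a]\subseteq a\}$.

*Proof.* If $\xi\in N\cap\mu^+$ then $g_\xi\in N$, and so $g_\xi[a]\subseteq a$.

Conversely, let $\xi\in X$ be such that $g_\xi[a]\subseteq a$. Let $\beta\in N\cap\mu^+$ be such that $\xi\in e_\beta[\eta]$. Since $a\cap D_\beta$ is cofinal in $\eta$, there is an $\varepsilon\in a\cap D_\beta$ with $\xi\in e_\beta[\varepsilon]$. Then $e_\xi[\varepsilon]=e_\beta[\varepsilon]\cap\xi$, which means that $\xi$ occupies position $g_\xi(\varepsilon)$ in the increasing enumeration of $e_\beta[\varepsilon]$. Both the set $e_\beta[\varepsilon]$ and the ordinal $g_\xi(\varepsilon)$ are in $N$. Hence $\xi\in N$. $\square$

**3.5. Lemma.** *Let $N$ and $N'$ be models containing $\mu$, with*
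$$N\cap\mu=N'\cap\mu\quad\text{and}\quad\sup(N\cap\mu^+)=\sup(N'\cap\mu^+)=\gamma.$$
*Assume that either $\operatorname{Cf}\gamma>\omega_1$, or $\operatorname{Cf}\gamma=\omega_1$ and $\operatorname{Cf}\eta>\omega$. Then $N\cap\mu^+=N'\cap\mu^+$.*

*Proof.* We work in $W$. By the assumption there is a $\theta\in\{\omega,\omega_1\}$ such that $\theta<\operatorname{Cf}\gamma$ and $\theta\neq\operatorname{Cf}\eta$. The common limit points of $N$ and $N'$ form a club in $\gamma$. Let $S$ be the set of those that have cofinality $\theta$; it is cofinal in $\gamma$.

By Lemma 3.3(iii), $S$ is included in both $X(N,\mu)$ and $X(N',\mu)$. By Lemma 3.3(i),
$$X(N,\mu)=\bigcup_{\delta\in S}e_\delta[\eta]=X(N',\mu).$$
Now Lemma 3.4 gives $N\cap\mu^+=N'\cap\mu^+$. $\square$

## 4. Successors of singular cardinals

We shall now prove a version of Lemma 3.5 for singular $\mu$. Here the idea is that a good next element can be computed from the trace of the model on $\mu$. The connection between good points and suprema of elementary submodels is due to Shelah [13] and was developed in [5], where the models have uniform cofinality. We make no such assumption.

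Let $\rho=\operatorname{cf}\mu<\mu$, and let $\langle\mu_i:i<\rho\rangle$, $\langle f_\xi:\xi<\mu^+\rangle$ be a scale on $\mu$.

**4.1. Lemma.** *Let $N$ and $N'$ be models containing $\mu$ and the scale, such that $\rho\subseteq N\cap\mu=N'\cap\mu$. Let $\delta$ be a limit point of both $N$ and $N'$, with $\operatorname{Cf}\delta\neq\operatorname{Cf}\rho$, and let $\beta,\beta'<\mu^+$ be the next elements of $N$ and $N'$ at $\delta$. Assume that $\beta$ is good. Then*

(i) *$\operatorname{cf}\beta\le\operatorname{cf}\beta'$;*

(ii) *if $\beta'$ is also good, then $\beta=\beta'$.*

*Proof.* Let $a=N\cap\mu$ and $\nu=\operatorname{cf}\beta$; thus $\rho<\nu<\mu$. Choose $A$ and $i_0$ in $N$ that witness the goodness of $\beta$, such that $A$ has order type $\nu$ and $\mu_{i_0}>\nu$. The set $A\cap N$ is cofinal in $\delta$. For $i_0\le i<\rho$ let
$$t(i)=\sup\{f_\xi(i):\xi\in A\},\qquad s(i)=\sup\{f_\xi(i):\xi\in A\cap N\}.$$
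Then $t(i)<\mu_i$, $t(i)\in a$, and $\operatorname{cf}t(i)=\nu$. By elementarity, each element of $a\cap t(i)$ is below $f_\xi(i)$ for some $\xi\in A\cap N$. Hence $a\cap t(i)\subseteq s(i)\le t(i)$, and so
$$t(i)=\min(a-s(i)).\tag{4.2}$$

We also have
$$t\le^* f_\beta.\tag{4.3}$$
Otherwise, for cofinally many $i$ there is a $\xi(i)\in A$ with $f_{\xi(i)}(i)>f_\beta(i)$. As $\nu>\rho$, some $\xi\in A$ is above all the $\xi(i)$. Then $f_\xi(i)>f_\beta(i)$ for cofinally many $i$, contrary to $\xi<\beta$.

Let $A'\in N'$ be a cofinal subset of $\beta'$ of order type $\operatorname{cf}\beta'$. If $\beta'$ is good, we choose $A'$, together with an index $i_0'$, in the same way as we chose $A$ and $i_0$. The set $A'\cap N'$ is cofinal in $\delta$.

Let $\theta=\operatorname{Cf}\delta$. In $W$, choose increasing sequences $\xi_j\in A\cap N$ and $\zeta_j\in A'\cap N'$, $j<\theta$, cofinal in $\delta$, with $\xi_j<\zeta_j<\xi_{j+1}$. For each $j$, the inequalities
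$$f_{\xi_j}(i)<f_{\zeta_j}(i)<f_{\xi_{j+1}}(i)$$
hold for all sufficiently large $i<\rho$. Since $\theta\ne\operatorname{Cf}\rho$, there are an $i^*\ge i_0$ and a cofinal $J\subseteq\theta$ such that they hold for all $j\in J$ and all $i\ge i^*$. As $f_\xi(i)$ increases with $\xi\in A$, it follows that
$$\{f_{\zeta_j}(i):j\in J\}\text{ is a cofinal subset of }s(i),\text{ for every }i\ge i^*.\tag{4.4}$$

To prove (i), let $i=i^*$ and $B=\{f_\zeta(i):\zeta\in A'\}\cap t(i)$. Since $t(i)\in a\subseteq N'$, we have $B\in N'$. Every ordinal in $N'\cap t(i)=a\cap t(i)$ is less than $s(i)$, and so by (4.4) it is below some element of $B$. By elementarity of $N'$, $B$ is cofinal in $t(i)$. Hence $\nu=\operatorname{cf}t(i)\le|A'|=\operatorname{cf}\beta'$.

To prove (ii), define $t'$ and $s'$ from $A'$ and $N'$ in the same way as $t$ and $s$. They satisfy the analogues of (4.2) and (4.3). For $i\ge\max(i^*,i_0')$, the ordinals $f_\zeta(i)$ increase with $\zeta\in A'$, so (4.4) gives $s'(i)=s(i)$. By (4.2), $t'(i)=t(i)$ for all these $i$.

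If $\beta<\beta'$, take $\zeta\in A'$ above $\beta$. Then $t\le^*f_\beta<^*f_\zeta\le^*t'$, a contradiction. The case $\beta'<\beta$ is symmetric. $\square$

**4.5. Lemma.** *Let $\kappa$ be regular, $\operatorname{cf}\mu<\kappa<\mu$. Assume that either $\mu$ is $\kappa$-good, or $\operatorname{cf}\mu=\omega$ and $\mu$ is $\kappa^+$-good. Let $N$ and $N'$ be models containing $\kappa$ and $\mu$, such that $N\cap\kappa$ is an ordinal,*
$$N\cap\mu=N'\cap\mu\quad\text{and}\quad\sup(N\cap\mu^+)=\sup(N'\cap\mu^+)=\gamma.$$
*If $\operatorname{Cf}\gamma>\omega_1$, then $N\cap\mu^+=N'\cap\mu^+$.*

*Proof.* Let $\sigma=\kappa$ if $\mu$ is $\kappa$-good, and $\sigma=\kappa^+$ otherwise. Take the $\Delta$-least scale and club $E$ that witness that $\mu$ is $\sigma$-good; they belong to both models. Since $\rho=\operatorname{cf}\mu\in N\cap\kappa$, we have $\rho\subseteq N$.

Let $\theta=\omega_1$ if $\operatorname{Cf}\rho=\omega$, and $\theta=\omega$ otherwise. Both $N\cap E$ and $N'\cap E$ are cofinal in $\gamma$. So there are cofinally many $\delta<\gamma$ with $\operatorname{Cf}\delta=\theta$ that are limit points of both these sets. It suffices to show that $N\cap\delta=N'\cap\delta$ for each such $\delta$.

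Let $\beta$ and $\beta'$ be the next elements of $N$ and $N'$ at $\delta$. By elementarity $E$ is unbounded in $\beta$ and in $\beta'$, so $\beta,\beta'\in E$. We may assume that $\operatorname{cf}\beta'\le\operatorname{cf}\beta$. Note that if $\beta=\beta'$, then we are done by Lemma 2.1.

*Case 1: $\operatorname{cf}\beta\ge\sigma$.* Then $\beta$ is good. By Lemma 4.1(i), $\operatorname{cf}\beta'\ge\sigma$, and so $\beta'$ is good as well. By Lemma 4.1(ii), $\beta=\beta'$.

*Case 2: $\operatorname{cf}\beta<\kappa$.* Since $N\cap\kappa$ is an ordinal, $\operatorname{cf}\beta\subseteq N$. Hence $N$ is cofinal in $\beta$, and $\beta=\delta$. Likewise $\beta'=\delta$.

*Case 3: $\operatorname{cf}\beta=\kappa<\sigma$.* Then $\rho=\omega$ and $\theta=\omega_1$. The sets $N\cap\operatorname{cf}\beta$ and $N'\cap\operatorname{cf}\beta'$ are ordinals. By Lemma 2.2, each of $N$ and $N'$ therefore includes a closed unbounded subset of $\delta$. As $\operatorname{Cf}\delta$ is uncountable, $\delta$ is a limit point of $N\cap N'$, and Lemma 2.1(ii) applies. $\square$

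## 5. Counting the models

In this section $W=V$.

**5.1. Definition.** The pair $(\kappa,\lambda)$ is *suitable* if $\lambda=\kappa^{+\alpha}$ with $0<\alpha<\kappa$, and every singular cardinal $\mu$ with $\kappa<\mu<\lambda$ either is $\kappa$-good, or has cofinality $\omega$ and is $\kappa^+$-good.

A model $N$ is a *$(\kappa,\lambda)$-model* if $\kappa,\alpha\in N$, $|N|<\kappa$ and $N\cap\kappa\in\kappa$.

A $(\kappa,\lambda)$-model includes $\alpha$ as a subset, and so it contains every cardinal between $\kappa$ and $\lambda$. Almost every $x\in\mathcal P_\kappa\lambda$ is of the form $N\cap\lambda$ for such a model.

**5.2. Theorem.** *If $(\kappa,\lambda)$ is suitable and $\lambda=\kappa^{+\alpha}$, then $c(\kappa,\lambda)\le\lambda^{\aleph_1+|\alpha|}$.*

*Proof.* Let $N$ be a $(\kappa,\lambda)$-model. To each cardinal $\mu$ with $\kappa\le\mu<\lambda$ we assign an object $d_\mu(N)$. Let $\gamma=\sup(N\cap\mu^+)$. If $\operatorname{cf}\gamma>\omega_1$, let $d_\mu(N)=\langle0,\gamma\rangle$. Otherwise let $d_\mu(N)=\langle1,B\rangle$, where $B$ is some cofinal subset of $N\cap\mu^+$ of size at most $\aleph_1$.

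Suppose that $N\cap\kappa=N'\cap\kappa$ and that $d_\mu(N)=d_\mu(N')$ for all $\mu$. We show by induction that $N\cap\mu=N'\cap\mu$ for every cardinal $\mu$ with $\kappa\le\mu\le\lambda$. At limit cardinals we take unions. For the step from $\mu$ to $\mu^+$, we use Lemma 2.1(i) if $d_\mu(N)$ is of the second kind. If it is of the first kind, we use Lemma 3.5 when $\mu$ is regular, and Lemma 4.5 when $\mu$ is singular.

Thus the number of sets $N\cap\lambda$ is at most $\kappa\cdot(\lambda^{\aleph_1})^{|\alpha|}=\lambda^{\aleph_1+|\alpha|}$, and these sets include a club. $\square$

*Proof of Theorem 1.1.* If $\kappa\le\omega_2$, then $|\mathcal P_\kappa\lambda|\le\lambda^{\aleph_1}$ for every $\lambda$. So let $\kappa>\omega_2$. In all three cases $|\alpha|\le\aleph_1$, and it suffices to check that $(\kappa,\lambda)$ is suitable.

In case (a) there is no singular cardinal strictly between $\kappa$ and $\lambda$. In case (b) the only possible one is $\kappa^{+\omega}$, which is $\kappa^+$-good by Theorem 2.4(i). In case (c) suitability follows from the hypothesis.

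Finally, let $\kappa<\lambda\le\aleph_{\omega+\omega}$. If $\omega_2<\kappa<\aleph_\omega$ then (b) applies, and if $\kappa>\aleph_\omega$ then (a) applies. Since $\lambda<\aleph_{\omega_1}$, we have $\lambda^{\aleph_1}=\lambda^{\aleph_0}+2^{\aleph_1}$. The lower bound is given by [15]. $\square$

For finite gaps, Lemma 3.4 reduces the computation of $c(\kappa,\lambda)$ to the case of gap one.

**5.3. Theorem.** *If $\kappa\ge\omega_2$ is regular and $1\le n<\omega$, then*
$$c(\kappa,\kappa^{+n})=\max_{k<n}\,c(\kappa^{+k},\kappa^{+k+1}).$$

*Proof.* Let $\lambda=\kappa^{+n}$. In this proof we write $\mu_k=\kappa^{+k}$.

For each $k<n$ let $C_k$ be a club in $\mathcal P_{\mu_k}\mu_{k+1}$ of least size, and let $F_k$ be a function associated with $C_k$ as in Section 1. Let $N$ be a $(\kappa,\lambda)$-model containing all the $F_k$. Let $\eta_k=\sup(N\cap\mu_k)<\mu_k$ and $X_k=X(N,\mu_k)$. We claim that $X_k\in C_k$.

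Clearly $|X_k|<\mu_k$. By Lemma 3.3(ii), $\eta_k\subseteq X_k$. By Lemma 3.3(i), $X_k\cap\mu_k=e_{\mu_k}[\eta_k]$, and this is included in $\eta_k$ by elementarity. Hence $X_k\cap\mu_k=\eta_k$. Every finite subset of $X_k$ is included in a set $Z=e_\beta[\varepsilon]\in N$ of size less than $\mu_k$. The image of $[Z]^{<\omega}$ under $F_k$ is again in $N$ and has size less than $\mu_k$, so it is included in $X_k$ by Lemma 3.3(ii). Thus $X_k$ is closed under $F_k$, and the claim follows.

Now $N\cap\kappa=X_0\cap\kappa$, and by Lemma 3.4, $N\cap\mu_{k+1}$ is determined by $N\cap\mu_k$ and $X_k$. Hence $N\cap\lambda$ is determined by $\langle X_k:k<n\rangle$, and $c(\kappa,\lambda)\le\max_{k<n}|C_k|$.

For the converse, let $C$ be a club in $\mathcal P_\kappa\lambda$ of least size, with an associated function $F$. Note that $|C|\ge\lambda$. Fix $k<n$ and let $\mu=\mu_k$. We count the sets $M\cap\mu^+$, where $M$ is a $(\mu,\mu^+)$-model containing $F$. Let $\eta=M\cap\mu$ and $\gamma=\sup(M\cap\mu^+)$.

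If $\operatorname{cf}\gamma>\omega_1$, then by Lemma 3.5 the set $M\cap\mu^+$ is determined by $\eta$ and $\gamma$.

Otherwise let $x_0$ be a cofinal subset of $M\cap\mu^+$ of size at most $\aleph_1$, and let
$$x_{m+1}=x_m\cup F\big[[x_m]^{<\omega}\big]\cup\sup\{\xi+1:\xi\in x_m\cap\kappa\}.$$
Let $x=\bigcup_{m<\omega}x_m$. Since $\kappa\ge\omega_2$ is regular, $|x|<\kappa$ and $x\cap\kappa\in\kappa$; hence $x\in C$. Since $F\in M$ and $M\cap\kappa$ is an ordinal, $x\subseteq M$. By Lemma 2.1(i), $M\cap\mu^+$ is determined by $\eta$ and $x$.

Altogether $c(\mu,\mu^+)\le\mu^++\mu\cdot|C|=|C|$. $\square$

We note two further consequences. The first concerns the principle $\diamondsuit_{\kappa,\lambda}$ of [8].

**5.4. Corollary.** *Let $\kappa$ and $\lambda$ be as in any of the cases of Theorem 1.1. Then $\mathcal P_\kappa\lambda$ cannot be split into more than $\lambda^{\aleph_1}$ stationary sets, and $\diamondsuit_{\kappa,\lambda}$ fails if $2^{<\kappa}>\lambda^{\aleph_1}$.*

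*Proof.* Disjoint stationary sets meet a given club in distinct points. If $\langle A_x:x\in\mathcal P_\kappa\lambda\rangle$ is a diamond sequence and $\tau<\kappa$, then the sets $\{x\supseteq\tau:A_x=A\}$, for $A\subseteq\tau$, are stationary and pairwise disjoint. $\square$

The second uses the fact that Lemma 3.5 places no restriction on the models.

**5.5. Corollary.** *For every $n\geq 1$ there is an algebra on $\omega_n$, with countably many finitary operations, that has at most $\aleph_n+2^{\aleph_1}$ subalgebras.*

*Proof.* Take a countable family of Skolem functions for $\mathfrak A$ that is closed under composition. Restrict them to $\omega_n$, replacing the values outside $\omega_n$ by $0$. Every nonempty subalgebra has the form $N\cap\omega_n$ for a model $N$, and $N\cap\omega_1$ is an ordinal.

As in Theorem 5.2, Lemmas 2.1 and 3.5 show that $N\cap\omega_n$ is determined by $N\cap\omega_1$ and the objects $d_{\omega_k}(N)$, $1\le k<n$. There are at most $\aleph_n^{\aleph_1}=\aleph_n+2^{\aleph_1}$ possibilities. $\square$

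## 6. Co-stationarity of the ground model

It remains to prove Theorem 1.2. We prove a more general statement, in which the forcing is allowed to collapse cardinals.

**6.1. Theorem.** *Let $(\kappa,\lambda)$ be suitable in $V$, with $\lambda=\kappa^{+\alpha}$. Let $P$ be a notion of forcing that preserves the regularity of $\kappa$, and such that $P\times P$ adds no new sequences of ordinals of length $\aleph_1+|\alpha|$. Then in $V^P$, almost all $x\in\mathcal P_\kappa\lambda$ belong to $V$.*

*Proof.* Let $G$ be generic on $P$. In $V[G]$, almost every $x\in\mathcal P_\kappa\lambda$ has the form $N\cap\lambda$, where $N\prec\mathfrak A$, $\kappa,\alpha\in N$ and $N\cap\kappa\in\kappa$. Fix such an $N$. We show by induction on the cardinals $\mu$ of $V$, $\kappa\le\mu\le\lambda$, that $N\cap\mu\in V$.

This is clear for $\mu=\kappa$. If $\mu>\kappa$ is a limit cardinal, then $N\cap\mu$ is the union of a sequence of at most $|\alpha|$ sets from $V$, and that sequence is itself in $V$.

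Now let $\mu<\lambda$, assume that $a=N\cap\mu\in V$, and let $\gamma=\sup(N\cap\mu^+)$. If $\operatorname{cf}\gamma\le\omega_1$, then $N\cap\mu^+$ has a cofinal subset $B$ of size at most $\aleph_1$. We have $B\in V$, and so $N\cap\mu^+\in V$ by Lemma 2.1(i).

So assume that $\operatorname{cf}\gamma>\omega_1$. Let $\dot N$ be a name for $N$, and let $p\in G$ force that $\dot N\prec\check{\mathfrak A}$, that $\kappa,\mu\in\dot N$, that $\dot N\cap\mu=\check a$, and that $\sup(\dot N\cap\mu^+)=\gamma$. Let $G'$ be generic on $P$ over $V[G]$, with $p\in G'$. Let $N'$ be the interpretation of $\dot N$ by $G'$, and let $W=V[G][G']$.

Since $W$ has no new $\omega_1$-sequences of ordinals, $\omega_1^W=\omega_1^V$ and $\operatorname{Cf}\gamma>\omega_1$. We apply Lemma 3.5 if $\mu$ is regular in $V$, and Lemma 4.5 if it is singular in $V$. In either case
$$N\cap\mu^+=N'\cap\mu^+.$$
This set of ordinals belongs to both $V[G]$ and $V[G']$. As $G$ and $G'$ are mutually generic, it belongs to $V$. $\square$

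*Proof of Theorem 1.2.* If $P$ is $<\omega_2$-closed then so is $P\times P$. If $\kappa\le\omega_2$, then every element of $\mathcal P_\kappa\lambda$ in $V^P$ has size at most $\aleph_1$ and so is in $V$. If $\kappa>\omega_2$, then $(\kappa,\lambda)$ is suitable and $|\alpha|\le\aleph_1$, and Theorem 6.1 applies. $\square$

Finally we return to the situation considered by Dobrinen and Friedman.

**6.2. Corollary.** *Let $\tau\ge\omega_2$ be regular, with $2^{<\tau}=\tau<\aleph_\tau$, and let $P$ add a Cohen subset of $\tau$. Then $\mathcal P_{\tau^+}\lambda-V$ is nonstationary in $V^P$ for every cardinal $\lambda$ with $\tau^+<\lambda\le\tau^{+\omega}$. If every singular cardinal strictly between $\tau$ and $\aleph_\tau$ carries a good scale, then it is nonstationary for every cardinal $\lambda$ with $\tau^+<\lambda<\aleph_\tau$.*

*Proof.* The forcing $P$ preserves cofinalities, and $P\times P$ is $<\tau$-closed. Let $\kappa=\tau^+$. Every $\lambda$ in question is $\kappa^{+\alpha}$ for some $\alpha<\tau$, and $(\kappa,\lambda)$ is suitable. Apply Theorem 6.1. $\square$

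Thus, in the presence of good scales, the cardinal $\aleph_\tau$ in the theorem of [6] cannot be replaced by any smaller cardinal.
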